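\documentclass[10pt,a4paper]{amsart}
\usepackage[top=2.5cm,bottom=2.5cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\GO}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Propagation of Dense Orbits]{Propagation of Dense Orbits via $p$-adic Sectors and the Pasten--Silverman Conjecture}
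\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an endomorphism of a smooth projective variety over a number field, and suppose that $f$ has a Zariski dense orbit. Pasten and Silverman conjectured that, over some finite extension, every set of representatives for the dense grand orbits of rational points is Zariski dense. We prove this for all endomorphisms of projective space, without extending the ground field. We also prove it for all endomorphisms of smooth toric varieties, flag varieties, rational Fano varieties, rational surfaces and abelian varieties.
\end{abstract}

\maketitle

{\footnotesize\noindent\textbf{MSC2020 subject classification}: 37P55, 37P15, 37P20, 14G05, 11G10, 12E25.}

\section{Introduction}

The existence of algebraic points with Zariski dense orbit is a much studied question in arithmetic dynamics (see for example \cite{ABR,GS,MS,Xie,Zhang}). This paper concerns a complementary question, raised by Pasten and Silverman \cite{PS}: how many dense orbits are there over a single number field?

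Let $K$ be a number field, $X$ a smooth projective variety over $K$, and $f:X\to X$ an endomorphism. Two points $P,Q$ lie in the same \emph{grand orbit} if $f^a(Q)=f^b(P)$ for some $a,b\geq 0$. A grand orbit is called \emph{dense} if its points have Zariski dense forward orbit. The strongest of the propagation principles in \cite{PS}, called (C3$\forall$) there, is the following.

\begin{conjecture}[{\cite[Conjecture 1.3(c)]{PS}}]\label{conj}
Suppose that some point of $X(K)$ has Zariski dense orbit. Then there is a finite extension $K'/K$ such that every set of representatives for the dense grand orbits in $X(K')$ is Zariski dense in $X$.
\end{conjecture}

We prove Conjecture \ref{conj} for every endomorphism of
\begin{itemize}
\item the projective space $\PP^n$, for any $n$ (Theorem \ref{thm:projective}),
\item a rational variety whose nef cone is generated by finitely many semiample classes, such as a toric variety, a flag variety or a rational Fano variety (Theorem \ref{thm:rational}),
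\item a rational surface (Theorem \ref{thm:surfaces}),
\item an abelian variety (Theorem \ref{thm:abelian}).
\end{itemize}
In the first three cases one can take $K'=K$ as soon as $X$ is rational over $K$. For $\PP^n$ the result is quantitative: given a proper closed subset $Y$, a positive proportion of the $K$-points have dense orbit and share a grand orbit with no point of $Y(K)$. We do not prove the conjecture for arbitrary $X$.

Pasten and Silverman established Conjecture \ref{conj} for linear maps of $\PP^n$ and for geometrically simple abelian varieties \cite[Theorem 1.4]{PS}. For nonlinear maps of $\PP^n$ and for surfaces they obtained weaker principles. Pakovich \cite{Pak} recently proved the conjecture for $(\PP^1)^n$, with $K'=K$; this is a case of Theorem \ref{thm:rational}. For projective spaces and abelian varieties, Lu showed that after a finite extension every proper closed subset is missed by the rational part of some grand orbit, which is however not required to be dense (we quote Lu's results from \cite[Section 1]{Pak}).

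The paper is arranged as follows. In Section \ref{sec:sectors} we introduce sectors, which are $p$-adic open sets near a periodic point that are preserved by the first return map to its residue disc. We show that the $p$-adic grand orbit of a suitable sector avoids any given proper closed subset. In Section \ref{sec:closures} we use Hilbert irreducibility to restrict the orbit closures of the rational points of the disc. These two facts give the criterion of Section \ref{sec:criterion}. The periodic points that it requires are produced in Section \ref{sec:periodic}, and the criterion is applied in Section \ref{sec:rational}. Abelian varieties need a separate argument, which is in Section \ref{sec:abelian}. We close with some open questions.

\subsection*{Notation}

We write $\N=\{0,1,2,\dots\}$. The number field $K$ is fixed, and $\Kbar$ is an algebraic closure. Throughout, $X$ is a smooth, projective, geometrically irreducible variety over $K$ of dimension $n\geq1$, and $f:X\to X$ is a surjective $K$-morphism. Such a map is finite and flat. Note that an endomorphism with a dense orbit is surjective.

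Closed subsets and subvarieties are taken over $\Kbar$, subvarieties are irreducible, and ``dense'' refers to the Zariski topology. We call $X$ \emph{$K$-rational} if it is birational to $\PP^n$ over $K$. Whenever we choose an embedding $K\to\Q_p$, we extend it to $\Kbar\to\overline{\Q}_p$. The $p$-adic valuation is denoted by $v$. Line bundles are written additively.

For a field $k\supseteq K$ and $P\in X(k)$ we set
\[
\GO(P;k)=\{Q\in X(k)\,:\, f^a(Q)=f^b(P)\text{ for some }a,b\in\N\}.
\]
We say that $f$ \emph{propagates over $K$} if for every proper closed subset $Y$ of $X$ there is $P\in X(K)$ with dense orbit and with $\GO(P;K)\cap Y=\emptyset$. This says precisely that no set of representatives for the dense grand orbits in $X(K)$ lies in a proper closed subset. It is therefore the conclusion of Conjecture \ref{conj} with $K'=K$.

Thin subsets of $X(K)$ are understood in the sense of \cite[Section 3.1]{SerreTopics}. A finite union of thin sets is thin, and so is the set of $K$-points of a proper closed subset.

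\section{Sectors}\label{sec:sectors}

\begin{definition}
A point $x\in X(\Kbar)$ is an \emph{\'etale periodic point} of $f$ if, for some $\ell\geq1$, the map $f^\ell$ fixes $x$ and is \'etale at $x$.
\end{definition}

In this section and the next we assume that such a point $x$ exists. We let $\ell$ be its exact period and put $h=f^\ell$. As in \cite{ABR}, we work in a $p$-adic neighbourhood of $x$.

\begin{lemma}\label{lem:disc}
There exist an odd prime $p$, an embedding $K\to\Q_p$, a smooth projective model $\cX$ of $X$ over $\Z_p$ to which $f$ extends, and a point $\bar x\in\cX(\F_p)$, such that
\begin{enumerate}
\item[i)] $\bar x$ has exact period $\ell$,
\item[ii)] the completed local ring of $\cX$ at $\bar x$ is $\Z_p[[t_1,\dots,t_n]]$, and
\begin{equation}\label{eq:shape}
t_i\circ h=\lambda_it_i+\sum_{j>i}a_{ij}t_j+(\text{terms of degree}\geq2),\qquad \lambda_i\in\Z_p^*.
\end{equation}
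\end{enumerate}
\end{lemma}

\begin{proof}
Over a finite extension $K_1$ of $K$ the point $x$ is rational and has local coordinates $t_1,\dots,t_n$ in which the differential of $h$ is upper triangular. The diagonal entries $\lambda_i$ are nonzero, since $h$ is \'etale at $x$. Let $R$ be obtained from the ring of integers of $K_1$ by inverting a sufficiently divisible integer. Then $X$ has a smooth projective model over $R$ to which $f$ extends, the sections $x,f(x),\dots,f^{\ell-1}(x)$ are pairwise disjoint, the $t_i$ generate the ideal of the section $x$ in a neighbourhood of it, and $\lambda_i\in R^*$. Infinitely many primes split completely in $K_1$, so there is an embedding $R\to\Z_p$ with $p$ odd. We take the base change along this embedding, and let $\bar x$ be the reduction of $x$.
\end{proof}

Fix these data, together with an affine open neighbourhood $\cU$ of $\bar x$ in $\cX$. Let $D\subseteq X(\Q_p)=\cX(\Z_p)$ be the set of points that reduce to $\bar x$. Then $D\subseteq\cU(\Z_p)$, and $t=(t_1,\dots,t_n)$ identifies $D$ with $(p\Z_p)^n$. By i), the map $h$ is the first return map of $f$ to $D$. The system \eqref{eq:shape} has a compositional inverse over $\Z_p$, which is again of the form \eqref{eq:shape}. Hence $h$ is a bijection of $D$, and it is \'etale at every point of $D$.

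\begin{definition}
Let $w=(w_1,\dots,w_n)$ be integers with $0<w_1<\dots<w_n<2w_1$. The \emph{sector} of weight $w$ is the nonempty open set
\[
S(w)=\{P\in D\,:\, v(t_i(P))=w_i\text{ for }i=1,\dots,n\}.
\]
\end{definition}

\begin{lemma}\label{lem:invariant}
Every sector $S$ satisfies $h(S)=S$.
\end{lemma}

\begin{proof}
At a point of $S(w)$ the term $\lambda_it_i$ of \eqref{eq:shape} has valuation $w_i$. The other linear terms have larger valuation, and the terms of higher degree have valuation at least $2w_1>w_i$. So $h(S)\subseteq S$. The same argument applies to the inverse of $h|_D$.
\end{proof}

The next lemma makes a single monomial dominate. For linear maps this device appears in the proof of \cite[Theorem 4.1(c)]{PS} and in \cite[Lemma 5.4]{Pak}.

\begin{lemma}\label{lem:monomial}
Every proper closed subset $Z$ of $X$ is disjoint from some sector.
\end{lemma}

\begin{proof}
Adding to $Z$ its conjugates, we may assume that it is defined over $K$. Choose a nonzero regular function $\phi$ on $\cU$ that vanishes on $Z$. Since $\cU$ is integral, the expansion $\phi=\sum_\alpha c_\alpha t^\alpha\in\Z_p[[t]]$ is nonzero. Let $m$ be the least total degree of a monomial that occurs in it, and set $u_i=(m+1)^i$. The exponents $\alpha$ of total degree $m$ have pairwise distinct values of $u\cdot\alpha$. Among those with $c_\alpha\neq0$, let $\gamma$ be the one with the least value. Choose integers
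\[
N>v(c_\gamma),\qquad M>\max\{Nu_n,\ v(c_\gamma)+N\,u\cdot\gamma\},
\]
and put $w_i=M+Nu_i$. Then $0<w_1<\dots<w_n<2w_1$.

On $S(w)$ the term $c_\gamma t^\gamma$ has valuation $\mu=v(c_\gamma)+mM+N\,u\cdot\gamma$. Every other term of degree $m$ has valuation at least $mM+N\,u\cdot\gamma+N>\mu$. Every term of higher degree has valuation at least $(m+1)M>\mu$. Thus $v(\phi)=\mu$ on $S(w)$, and $\phi$ has no zero there.
\end{proof}

A grand orbit also contains points outside $D$. These can be controlled because they reach $D$ after a bounded number of steps.

\begin{theorem}\label{thm:avoid}
For every proper closed subset $Y$ of $X$ there is a sector $S$ such that $\GO(P;\Q_p)\cap Y=\emptyset$ for all $P\in S$.
\end{theorem}

\begin{proof}
Let $r=|\cX(\F_p)|$. The set $Z=Y\cup f(Y)\cup\dots\cup f^{r-1}(Y)$ is closed and has dimension less than $n$. Let $S$ be a sector disjoint from $Z$.

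Take $P\in S$ and $Q\in X(\Q_p)$ with $f^a(Q)=f^b(P)$. Increasing $a$ and $b$ by the same amount, we may assume that $\ell$ divides $b$. Then $f^a(Q)\in S$ by Lemma \ref{lem:invariant}. Let $j\leq a$ be the least element of $\N$ with $f^j(Q)\in D$. The reductions of $Q,f(Q),\dots,f^j(Q)$ are pairwise distinct, as otherwise $\bar x$ would be reached earlier. Hence $j<r$.

Both $f^j(Q)$ and $f^a(Q)$ reduce to $\bar x$, so $a-j=\ell s$ for some $s\in\N$. The bijection $h^s$ of $D$ maps $S$ onto $S$ and sends $f^j(Q)$ into $S$. Therefore $f^j(Q)\in S$. In particular $f^j(Q)\notin f^j(Y)$, and so $Q\notin Y$.
\end{proof}

\begin{remark}
Neither $p$ nor $D$ depends on $Y$, and $Y$ may pass through $x$. The point $x$ need not be defined over $K$, since it is only used as a $\Q_p$-point. This is what allows us to keep the ground field fixed.
\end{remark}

\begin{example}
Let $K=\Q$, and let $f$ be the endomorphism of $\PP^2$ given in affine coordinates by
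\[
f(t_1,t_2)=(t_1+t_2+t_2^2,\ t_2+t_1^2).
\]
The origin is an \'etale fixed point, and we may take $p=3$. The origin is its own only preimage in $\PP^2(\F_3)$. So in the proof above one always has $j=0$, and $\GO(P;\Q_3)\subseteq S$ for every sector $S$ and every $P\in S$. Let $Y$ be the cubic $t_2^2=t_1^3$. On $S(3,4)$ the two sides of this equation have valuations $8$ and $9$. Hence, for instance, no rational point in the grand orbit of $(27,81)$ lies on $Y$.
\end{example}

\section{Orbit closures via Hilbert irreducibility}\label{sec:closures}

In this section we study the Zariski closure of the orbit of a rational point of $D$. We need the following form of the $p$-adic interpolation method of \cite{Bell,BGT}. Angle brackets denote power series whose coefficients tend to zero.

\begin{theorem}[{\cite[Theorem 1]{Poonen}}]\label{thm:poonen}
Let $p$ be odd, and let $G\in\Z_p\langle z_1,\dots,z_n\rangle^n$ satisfy $G(z)\equiv z\pmod p$. Then there is $\Phi\in\Z_p\langle z_1,\dots,z_n,s\rangle^n$ with $\Phi(z,m)=G^m(z)$ for all $m\in\N$.
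\end{theorem}

In the coordinates $z=t/p$ on $D$, the map $h$ is given by an element of $\Z_p\langle z\rangle^n$ that is congruent modulo $p$ to an invertible linear map. Hence Theorem \ref{thm:poonen} applies to some iterate of $h$. We fix such an iterate and call it $g$. For $P\in D\cap X(K)$, let $V_P$ be the Zariski closure of $\{g^m(P):m\in\N\}$. It is defined over $K$.

\begin{lemma}\label{lem:closure}
The set $V_P$ is irreducible over $\Kbar$, it satisfies $g(V_P)=V_P$, and it is smooth at $P$.
\end{lemma}

\begin{proof}
Let $\phi$ be a regular function on $\cU_{\overline{\Q}_p}$. Its expansion in $z$ has coefficients that lie in a finite extension of $\Q_p$ and tend to zero. By Theorem \ref{thm:poonen}, the function $m\mapsto\phi(g^m(P))$ is given by a power series in $m$ with the same properties. By Strassmann's theorem it either vanishes identically or has finitely many zeros. So a closed subset that contains $g^m(P)$ for infinitely many $m$ contains $V_P$. One of the irreducible components of $V_P$ is such a subset, and so is $g(V_P)\subseteq V_P$. This proves the first two claims.

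The points $g^m(P)$ are dense in $V_P$, so $g^m(P)$ is a smooth point of $V_P$ for some $m$. As $g^m$ is \'etale at $P$, the scheme $g^{-m}(V_P)$ is smooth at $P$, of dimension $\dim V_P$. It contains $V_P$, so the two coincide near $P$.
\end{proof}

\begin{definition}
Let $\psi$ be an iterate of $f$. A subvariety $V$ of $X$ is \emph{full} for $\psi$ if $\psi(V)=V$ and $\deg(\psi|_V)\geq\deg\psi$.
\end{definition}

A subvariety that is full for $\psi$ is also full for every iterate of $\psi$.

\begin{proposition}\label{prop:full}
There is a thin set $T\subseteq X(K)$ such that $V_P$ is full for $g$ whenever $P\in D\cap X(K)$ and $P\notin T$.
\end{proposition}

\begin{proof}
The map $g:X\to X$ is a finite cover with irreducible source. Hence there is a thin set $T$ such that, for $P\in X(K)\setminus T$, the fibre $g^{-1}(P)$ consists of $\deg g$ distinct points that are conjugate over $K$ (see \cite[Section 3.3]{SerreTopics}).

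Let $P\in D\cap X(K)$ lie outside $T$. Since $g(V_P)=V_P$, one point of $g^{-1}(P)$ belongs to $V_P$. Since $V_P$ is defined over $K$, all of them do. On the other hand, a finite surjective morphism of varieties has at most as many points over a normal point as its degree (see \cite[Section II.6.3]{Shaf}). By Lemma \ref{lem:closure} this applies to $g|_{V_P}$ and $P$, and it gives $\deg g\leq\deg(g|_{V_P})$.
\end{proof}

\section{A criterion for propagation}\label{sec:criterion}

To combine Theorem \ref{thm:avoid} with Proposition \ref{prop:full} we need rational points that lie in a given sector and outside a given thin set. For $\Sigma\subseteq\PP^n(K)$, let $N(\Sigma,B)$ be the number of points of $\Sigma$ of absolute multiplicative height at most $B$. The \emph{lower density} of $\Sigma$ is
\[
\liminf_{B\to\infty}\frac{N(\Sigma,B)}{N(\PP^n(K),B)}.
\]

\begin{theorem}[Schanuel, Cohen; see {\cite[Sections 2.5 and 13.1]{SerreMW}}]\label{thm:count}
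There is a constant $C>0$ such that $N(\PP^n(K),B)\sim CB^{(n+1)[K:\Q]}$. If $T\subseteq\PP^n(K)$ is thin, then $N(T,B)=o(B^{(n+1)[K:\Q]})$.
\end{theorem}

The following consequence is well known.

\begin{lemma}\label{lem:approx}
Let $X$ be $K$-rational, and fix an embedding $K\to\Q_p$. Let $\Omega\subseteq X(\Q_p)$ be nonempty and open, and let $T\subseteq X(K)$ be thin. Then $(\Omega\cap X(K))\setminus T$ is nonempty. If $X=\PP^n$, it has positive lower density.
\end{lemma}

\begin{proof}
Suppose first that $X=\PP^n$. Every point of $\PP^n(\Q_p)$ is moved into $\Omega$ by some element of $\mathrm{GL}_{n+1}(\Q)$, and by compactness a finite number $s$ of these matrices suffices. They multiply heights by at most a constant $c$, so
\[
N(\PP^n(K),B)\leq s\,N(\Omega\cap\PP^n(K),cB).
\]
The claim now follows from Theorem \ref{thm:count}.

In general, $\Omega$ is Zariski dense because $X$ is smooth. So it meets an open subvariety of $X$ that is $K$-isomorphic to an open subvariety of $\PP^n$, and we are reduced to the first case.
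\end{proof}

\begin{theorem}\label{thm:criterion}
Let $X$ be $K$-rational. Assume that
\begin{enumerate}
\item[i)] $f$ has an \'etale periodic point,
\item[ii)] for every $k\geq1$, the union of the subvarieties $V\neq X$ that are full for $f^k$ is not dense in $X$.
\end{enumerate}
Then $f$ propagates over $K$. If $X=\PP^n$, then for every proper closed subset $Y$ the points $P\in\PP^n(K)$ with dense orbit and with $\GO(P;K)\cap Y=\emptyset$ have positive lower density.
\end{theorem}

\begin{proof}
By i), the results of Sections \ref{sec:sectors} and \ref{sec:closures} apply. Given $Y$, let $S$ be the sector of Theorem \ref{thm:avoid}, and let $T$ be the thin set of Proposition \ref{prop:full}. By ii), some proper closed subset $W$ contains every subvariety $V\neq X$ that is full for $g$.

Let $P\in S\cap X(K)$ lie outside $T$ and $W$. Then $\GO(P;K)\subseteq\GO(P;\Q_p)$ is disjoint from $Y$. Moreover $V_P$ is full for $g$ and is not contained in $W$, so $V_P=X$. Thus the orbit of $P$ is dense. Lemma \ref{lem:approx} provides the required points $P$.
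\end{proof}

\section{\'Etale periodic points}\label{sec:periodic}

We now verify condition i) of Theorem \ref{thm:criterion} for two classes of maps. Recall from \cite{Meng} that $f$ is \emph{int-amplified} if $f^*H-H$ is ample for some ample line bundle $H$. We use a relative version of this notion.

\begin{definition}\label{def:relative}
The map $f$ is \emph{int-amplified over a linear base} if there are line bundles $L$ and $H$ on $X_{\Kbar}$ such that
\begin{enumerate}
\item[i)] $L$ is globally generated and $f^*L\cong L$,
\item[ii)] both $H$ and $f^*H-H+L$ are ample.
\end{enumerate}
\end{definition}

The int-amplified maps are those for which $L$ can be taken to be trivial. The property passes to the iterate $f^k$, with $kL$ in place of $L$, because
\[
(f^k)^*H-H+kL=\sum_{i=0}^{k-1}(f^i)^*(f^*H-H+L).
\]
Let $\pi:X_{\Kbar}\to B\subseteq\PP^e$ be the morphism given by the complete linear system of $L$, where $B$ is its image. The map $f^*$ is injective on $H^0(X_{\Kbar},L)$, hence bijective. So $\pi\circ f=\beta\circ\pi$ for some $\beta\in\mathrm{PGL}_{e+1}(\Kbar)$ that preserves $B$. We denote by $\Gamma$ the identity component of the Zariski closure of the group generated by $\beta$. It is a connected commutative linear algebraic group, it acts on $B$, and it contains a positive power of $\beta$.

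We need the following theorem of Hrushovski \cite{Hru}, for which see also \cite[Corollary 0.2]{Var}.

\begin{theorem}\label{thm:hrushovski}
Let $\psi$ be a dominant endomorphism of a geometrically irreducible variety over $\F_q$, and let $\mathrm{Fr}$ be the $q$-Frobenius. The $\overline{\F}_q$-points $z$ such that $\psi(z)=\mathrm{Fr}^m(z)$ for some $m\geq1$ are dense.
\end{theorem}

The next lemma is Fakhruddin's argument for the density of periodic points \cite[Theorem 5.1]{Fak}. We keep track of the whole cycle, as is done in \cite{Amerik}.

\begin{lemma}\label{lem:cycles}
Let $\psi$ be a surjective endomorphism of a projective variety $Z$ over $\Kbar$, and suppose that $\psi^*H-H$ is ample for some line bundle $H$. Then every nonempty open subset $Z^\circ$ of $Z$ contains a whole periodic cycle of $\psi$.
\end{lemma}

\begin{proof}
We may assume that $d=\dim Z$ is positive and that $Z^\circ$ is smooth. Spread out the data over the local ring $R$ of a number field at a suitable prime, with residue field $\F_q$. We get a flat projective $R$-scheme $\cZ$ with geometrically integral fibres, on which $\psi$ is finite and surjective and $\psi^*H-H$ is relatively ample. We also get an open subscheme $\cZ^\circ$, smooth over $R$, with generic fibre $Z^\circ$ and nonempty special fibre.

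By Theorem \ref{thm:hrushovski} there is $z\in\cZ^\circ(\overline{\F}_q)$ with $\psi(z)=\mathrm{Fr}^m(z)$. Since $\psi$ commutes with $\mathrm{Fr}$, we have $\psi^j(z)=\mathrm{Fr}^{mj}(z)$ for all $j$. Thus $z$ is periodic, say of period $k$, and its cycle lies in $\cZ^\circ$.

The line bundle $(\psi^k)^*H-H$ is relatively ample, and it is trivial on the fixed scheme of $\psi^k$. Hence this scheme is finite over $R$. Near $z$ it is cut out by $d$ equations in the regular scheme $\cZ^\circ$ of dimension $d+1$. It therefore has a one-dimensional component through $z$, which must dominate $\operatorname{Spec}R$. This gives a periodic point of $Z$ whose cycle specialises to that of $z$, and so lies in $Z^\circ$.
\end{proof}

\begin{proposition}\label{prop:periodic}
The map $f$ has an \'etale periodic point in each of the following cases:
\begin{enumerate}
\item[i)] some iterate of $f$ is int-amplified over a linear base,
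\item[ii)] $X$ is rational over $\Kbar$ and $f$ is an automorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
In case i) we are free to replace $f$ by an iterate, so we may assume that Definition \ref{def:relative} holds for $f$. By Borel's fixed point theorem, $\Gamma$ fixes a point $y\in B$. Let $F=\pi^{-1}(y)$ be the scheme-theoretic fibre. Choose $k\geq1$ with $\beta^k\in\Gamma$, and put $\psi=f^k$. Then $\psi^{-1}(F)=F$ as schemes. So $\psi$ restricts to a finite flat surjective endomorphism of $F$, which permutes the irreducible components. Replacing $k$ by a multiple, we may assume that $\psi(Z)=Z$ for some component $Z$. Give $Z$ its reduced structure, and let $\eta$ be its generic point.

The Artinian ring $A=\mathcal{O}_{F,\eta}$ has a flat local endomorphism $\psi^*$. If $\mathfrak m$ is the maximal ideal of $A$, flatness gives
\[
\operatorname{length}(A)=\operatorname{length}(A)\cdot\operatorname{length}\big(A/\psi^*(\mathfrak m)A\big).
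\]
Hence $A/\psi^*(\mathfrak m)A$ is a field. This ring is the local ring at $\eta$ of the fibre of $\psi:X_{\Kbar}\to X_{\Kbar}$ over $\eta$. As the characteristic is zero, $\psi$ is \'etale at $\eta$. So the set $Z^\circ$ of points of $Z$ at which $\psi:X_{\Kbar}\to X_{\Kbar}$ is \'etale is nonempty and open in $Z$. Since $L$ is trivial on $Z$, the restriction of $\psi^*H-H$ to $Z$ is ample. Lemma \ref{lem:cycles} gives a cycle of $\psi$ inside $Z^\circ$, as required.

In case ii) we have $H^i(X,\mathcal O_X)=0$ for $i>0$, so the holomorphic Lefschetz number of $f$ is $1$. This number vanishes for a map without fixed points (see \cite[Section 3.4]{GH}). Hence $f$ has a fixed point, and an automorphism is \'etale everywhere.
\end{proof}

Theorem \ref{thm:avoid} and Lemma \ref{lem:approx} now give a result that holds for all automorphisms, in any dimension. It is the principle (C2$\forall$) of \cite{PS}, where the weaker principle (B1) is proved in this setting.

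\begin{corollary}\label{cor:aut}
Let $f$ be an automorphism of a $K$-rational variety $X$. For every proper closed subset $Y$ there is $P\in X(K)$ such that $f^m(P)\notin Y$ for all $m\in\Z$.
\end{corollary}

\section{Projective spaces and rational varieties}\label{sec:rational}

We begin with the main case of Conjecture \ref{conj}.

\begin{theorem}\label{thm:projective}
Let $f$ be an endomorphism of $\PP^n$ over $K$, given by forms of degree $d\geq2$, and let $Y$ be a proper closed subset of $\PP^n$. Then the set
\[
\{P\in\PP^n(K)\,:\, P\text{ has dense orbit and }\GO(P;K)\cap Y=\emptyset\}
\]
has positive lower density. In particular, $f$ propagates over $K$.
\end{theorem}

\begin{proof}
The map $f$ is int-amplified, so it has an \'etale periodic point by Proposition \ref{prop:periodic}. If $V\neq\PP^n$ is a subvariety with $f^k(V)=V$, the projection formula gives
\[
\deg(f^k|_V)=d^{k\dim V}<d^{kn}=\deg f^k.
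\]
So no proper subvariety is full for $f^k$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{remark}
No dense orbit is assumed in Theorem \ref{thm:projective}. Its existence, predicted by Zhang \cite{Zhang} and proved for $n=2$ by Xie \cite{Xie}, is part of the conclusion.
\end{remark}

For other varieties, proper full subvarieties may exist. The following proposition confines them to a proper closed subset. The int-amplified case of the degree estimate in its proof goes back to \cite{Meng}.

\begin{proposition}\label{prop:confine}
Suppose that $f$ has a dense orbit and that some iterate of $f$ is int-amplified over a linear base. Then condition ii) of Theorem \ref{thm:criterion} holds.
\end{proposition}

\begin{proof}
Every iterate of $f$ has a dense orbit, and fullness passes to iterates. So it is enough to assume that $f$ satisfies Definition \ref{def:relative}, and to show that the proper subvarieties that are full for $f$ itself lie in a proper closed subset.

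Let $V\neq X$ be full for $f$. We first show that $\pi(V)\neq B$. Suppose the contrary, and put
\[
b=\dim B,\qquad r=\dim V-b\geq0,\qquad c=n-\dim V\geq1,\qquad \delta=\deg f.
\]
Then $H^r\cdot L^b\cdot V>0$, and $L^{b+1}$ is numerically trivial. For $j\geq1$ the class $H_j=(f^j)^*H$ is ample. Since $f^*L\cong L$ and $V$ is full, the projection formula gives
\begin{equation}\label{eq:lower}
H_j^r\cdot L^b\cdot V\geq\delta^j\,(H^r\cdot L^b\cdot V).
\end{equation}

Choose a rational number $\kappa>1$ such that $f^*H-\kappa H+L$ is still ample. Then the class
\[
H_j-\kappa^jH+(1+\kappa+\dots+\kappa^{j-1})L=\sum_{i=0}^{j-1}\kappa^{j-1-i}(f^i)^*(f^*H-\kappa H+L)
\]
is ample. As $L^{b+1}$ is numerically trivial, an intersection number of nef classes that contains the factor $L^b$ does not decrease when a factor $H$ is replaced by $\kappa^{-j}H_j$.

For $m$ large, $V$ is a component of a proper intersection of $c$ divisors in the linear system of $mH$. Hence $m^cH^c-[V]$ is the class of an effective cycle, and
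\begin{equation}\label{eq:upper}
\begin{split}
H_j^r\cdot L^b\cdot V&\leq m^c\,(H_j^r\cdot L^b\cdot H^c)\\
&\leq m^c\kappa^{-jc}\,(H_j^{r+c}\cdot L^b)=m^c\kappa^{-jc}\delta^j\,(H^{r+c}\cdot L^b).
\end{split}
\end{equation}
Here $m$ does not depend on $j$. For large $j$ the inequalities \eqref{eq:lower} and \eqref{eq:upper} contradict each other. Thus $\pi(V)\neq B$.

The map $\beta$ has a dense orbit in $B$. Since $B$ is irreducible, $\Gamma$ has a dense orbit $B^\circ$, which is open in $B$. The closed set $\pi(V)$ is mapped onto itself by $\beta$, hence it is stable under $\Gamma$. As it is not all of $B$, it does not meet $B^\circ$. Therefore $V\subseteq\pi^{-1}(B\setminus B^\circ)$, and this proper closed subset does not depend on $V$.
\end{proof}

\begin{theorem}\label{thm:rational}
Let $X$ be $K$-rational, and suppose that some point of $X(\Kbar)$ has dense orbit. Then $f$ propagates over $K$ in each of the following cases:
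\begin{enumerate}
\item[i)] some iterate of $f$ is int-amplified over a linear base,
\item[ii)] $f$ is arbitrary, and the nef cone of $X_{\Kbar}$ is generated by finitely many semiample classes.
\end{enumerate}
\end{theorem}

\begin{proof}
Case i) follows from Theorem \ref{thm:criterion} and Propositions \ref{prop:periodic} and \ref{prop:confine}. We reduce case ii) to it.

Since $X$ is smooth and rational, numerical and linear equivalence of divisors agree on $X_{\Kbar}$. Let $D_1,\dots,D_s$ be the primitive integral generators of the extremal rays of the nef cone. They are semiample. The map $f^*$ is a linear automorphism of the real N\'eron--Severi space, and a class is nef if and only if its pullback is. So $f^*$ permutes the extremal rays, and some iterate $\psi$ of $f$ satisfies $\psi^*D_i=q_iD_i$ with positive integers $q_i$. Put
\[
H=\sum_{i=1}^sD_i,\qquad L=m\sum_{i:\,q_i=1}D_i,
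\]
where $m\geq1$ is chosen so that $L$ is globally generated. Then $\psi^*L\cong L$. Both $H$ and $\psi^*H-H+L$ are combinations of all the $D_i$ with positive coefficients. They lie in the interior of the nef cone, so they are ample.
\end{proof}

\begin{remark}
The hypothesis on the nef cone holds for toric varieties and flag varieties. It holds for Fano varieties by the cone and base point free theorems \cite[Theorems 3.3 and 3.7]{KM}, and it is part of the definition of a Mori dream space. If $X$ is only rational over $\Kbar$, we first pass to a finite extension over which it is rational, as Conjecture \ref{conj} permits.
\end{remark}

In dimension two no condition on the nef cone is needed. This covers in particular the automorphisms of positive entropy.

\begin{theorem}\label{thm:surfaces}
Let $X$ be a $K$-rational surface, and suppose that some point of $X(\Kbar)$ has dense orbit. Then $f$ propagates over $K$.
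\end{theorem}

\begin{proof}
A smooth projective rational surface with a surjective endomorphism of degree greater than one is toric \cite[Theorem 3]{Nak}. So if $\deg f>1$ we may apply Theorem \ref{thm:rational}.

Let $\deg f=1$, so that $f$ is an automorphism. By Proposition \ref{prop:periodic} it remains to check condition ii) of Theorem \ref{thm:criterion}. Let $\psi=f^k$. This map has a dense orbit, so its fixed points form a proper closed subset. We claim that only finitely many irreducible curves are mapped to themselves by $\psi$. This is a special case of results of \cite{BRS,Cantat}, and we recall the argument.

Suppose that there are infinitely many. Since $\operatorname{Pic}(X_{\Kbar})$ is finitely generated, there are rational functions $\phi_1,\phi_2,\phi_3$ whose divisors are linearly independent and supported on such curves. Each $\phi_i$ has the same divisor as $\phi_i\circ\psi$, so every monomial in the $\phi_i$ is an eigenvector of $\psi^*$. Three functions on a surface are algebraically dependent, so two distinct monomials have the same eigenvalue. Their quotient is a nonconstant $\psi$-invariant function, which is impossible because $\psi$ has a dense orbit.
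\end{proof}

\section{Abelian varieties}\label{sec:abelian}

An endomorphism of an abelian variety need not have periodic points, and the rational points form a thin set. So the criterion of Section \ref{sec:criterion} does not apply. We rely instead on the following theorem of Faltings, as in \cite{GS,PS}.

\begin{theorem}[\cite{Faltings}]\label{thm:faltings}
Let $A$ be an abelian variety over a number field $K'$, and let $W$ be a closed subset of $A$. Then $W\cap A(K')$ is contained in a finite union of translates of abelian subvarieties, each of which lies in $W$.
\end{theorem}

Let $X=A$ be an abelian variety. Write $f(z)=\varphi(z)+a$, where $\varphi$ is an isogeny. Let $E$ be the endomorphism ring of $A_{\Kbar}$ and let $E_\Q=E\otimes\Q$. By Poincar\'e reducibility, every proper abelian subvariety is killed by a nonzero element of $E$. Thus, for every finite extension $K'/K$ and every proper closed subset $W$, Theorem \ref{thm:faltings} gives nonzero $\psi_1,\dots,\psi_s\in E$ and points $c_1,\dots,c_s\in A(\Kbar)$ with
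\begin{equation}\label{eq:cosets}
W\cap A(K')\subseteq\bigcup_{j=1}^s\psi_j^{-1}(c_j).
\end{equation}

Following Ghioca and Scanlon \cite{GS}, we start from a point that is independent of $a$ over $E$.

\begin{lemma}\label{lem:generic}
There exist a point $Q\in A(\Kbar)$ and a homomorphism of left $E$-modules $\rho:A(\Kbar)\to E_\Q$ such that $\rho(Q)=1$ and $\rho(a)=0$.
\end{lemma}

\begin{proof}
The algebra $E_\Q$ is semisimple, and its simple factors correspond to the isogeny classes of simple factors $A_i$ of $A_{\Kbar}$. Each group $A_i(\Kbar)$ has infinite rank \cite[Theorem 10.1]{FJ}. Hence every simple $E_\Q$-module occurs in $M=A(\Kbar)\otimes\Q$ with infinite multiplicity. The same is true of $M/E_\Q a$, which therefore has a quotient isomorphic to $E_\Q$. This gives a surjection of modules $M\to E_\Q$ that kills $a$. Some point $Q\in A(\Kbar)$ is sent to a positive integer, and we obtain $\rho$ by dividing by that integer.
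\end{proof}

\begin{theorem}\label{thm:abelian}
Let $X=A$ be an abelian variety, and suppose that some point of $A(\Kbar)$ has dense orbit. Let $Q$ be as in Lemma \ref{lem:generic}. Then $f$ propagates over every finite extension $K'$ of $K(Q)$.
\end{theorem}

\begin{proof}
For all $z\in A(\Kbar)$ and $i\in\N$ we have
\begin{equation}\label{eq:rho}
\rho(f^i(z))=\varphi^i\rho(z).
\end{equation}

We first show that $P=mQ$ has dense orbit for every $m\geq1$. Suppose that the closure $W$ of its orbit is proper. By \eqref{eq:cosets}, the set $\N$ is the union of the finitely many sets $I_j=\{i:\psi_j(f^i(P))=c_j\}$. For $i,i'\in I_j$, applying $\rho$ gives $m\psi_j\varphi^i=m\psi_j\varphi^{i'}$. So the morphism $\psi_j\circ f^i-\psi_j\circ f^{i'}$ is constant. It vanishes at $P$, hence it is zero. Thus, for an arbitrary point $z$, the points $f^i(z)$ with $i\in I_j$ lie in a single fibre of $\psi_j$. It follows that no orbit is dense, contrary to our assumption.

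Now let $Y$ be a proper closed subset. Apply \eqref{eq:cosets} with $W=Y$, and put $\eta_j=\rho(c_j)$. Since $E$ is a lattice in $E_\Q$, we can choose a prime $m$ that does not divide $\deg\varphi$ and such that no nonzero $\eta_j$ lies in $mE_{(m)}$, where $E_{(m)}=E\otimes\Z_{(m)}$. The isogeny $\varphi$ is a unit of $E_{(m)}$.

Suppose that $z\in\GO(mQ;K')\cap Y$. By \eqref{eq:rho} we have $\rho(z)=m\varphi^k$ for some $k\in\Z$. Also $\psi_j(z)=c_j$ for some $j$. Hence $\eta_j=m\psi_j\varphi^k$ is a nonzero element of $mE_{(m)}$, which contradicts the choice of $m$. So $mQ$ has dense orbit and $\GO(mQ;K')\cap Y=\emptyset$.
\end{proof}

\begin{remark}
Here the field extension cannot be avoided. If $A$ is an elliptic curve of rank one over $K$ and $f$ is the translation by a $K$-point of infinite order, then $A(K)$ is a finite union of grand orbits.
\end{remark}

\section{Conclusion and further research}

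Near an \'etale periodic point, avoiding a proper closed subset along a whole rational grand orbit is guaranteed by an open $p$-adic condition. It can therefore be imposed together with Hilbert irreducibility. With this observation, and with Faltings' theorem in the abelian case, we obtained the following.
\begin{itemize}
\item Conjecture \ref{conj} holds for $\PP^n$ over the ground field, and for each $Y$ a positive proportion of the rational points can be used.
\item It holds for all smooth projective toric varieties, flag varieties, rational Fano varieties and rational surfaces.
\item It holds for all abelian varieties.
\end{itemize}

The following questions are left open.
\begin{enumerate}
\item Does the set in Theorem \ref{thm:projective} have density one?
\item Does every surjective endomorphism of a smooth projective rational variety have an \'etale periodic point? If so, the principle (C2$\forall$) of Corollary \ref{cor:aut} would hold for all such maps.
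\item Does Conjecture \ref{conj} hold for K3 surfaces? Theorem \ref{thm:avoid} applies to any automorphism with a periodic point, but one would need a single number field whose points meet all sufficiently small sectors.
\end{enumerate}

\end{document}
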